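\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,mathtools}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thmint}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\La}{\Lambda}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\frA}{\mathfrak{A}}
\newcommand{\Consv}{\operatorname{Consv}^\phi(S)}
\newcommand{\per}{\operatorname{per}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Varadhan's Decomposition via Sublinear Growth]{A Short Proof of Varadhan's Decomposition of Shift-Invariant Closed $L^2$-forms}
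\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai and Sasada established Varadhan's decomposition for irreducibly quantified interactions on a finite set of states, with a product measure, on Euclidean lattices with finite range. We give a short and self-contained proof of their theorem. The mean ergodic theorem attaches to a shift-invariant closed $L^2$-form one conserved quantity for each direction of the lattice. Once these are subtracted, the potential grows sublinearly and the boundary terms in Varadhan's construction tend to zero. The proof uses neither the decomposition of uniform forms nor a reduction to the nearest neighbor lattice, and it needs no extra assumption in dimension one. In a supplementary section, we show that the spectral gap assumption can be dropped as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

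Varadhan's method for the diffusive scaling limit of nongradient systems \cite{Var93} rests on a structure theorem: modulo exact forms, the shift-invariant closed $L^2$-forms make up an explicit finite dimensional space. For a long time this was proved one model at a time. Bannai and Sasada \cite{BS21} then proved it for a general class of interactions, and described the finite dimensional space in terms of conserved quantities. The aim of this article is to give a simpler proof of their theorem.

We first outline the setting, leaving the definitions to \S\ref{sec: setting}. Let $S$ be a finite set of states and let $(\Z^d,E)$ be a Euclidean lattice with finite range. An interaction $\phi\colon S\times S\to S\times S$, applied to the ends of an edge $e\in E$, turns a configuration $\eta\in S^{\Z^d}$ into a configuration $\eta^e$, and we put $\nabla_ef(\eta)=f(\eta^e)-f(\eta)$. Let $\xi^{(1)},\ldots,\xi^{(c_\phi)}$ be a basis of the conserved quantities of $\phi$. Let $\mu=\nu^{\otimes\Z^d}$, where $\nu$ is a probability measure of full support on $S$, and let $r=(r_e)_{e\in E}$ be a shift-invariant family of positive local functions.

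\begin{thmint}[=Theorem \ref{thm: main}]\label{thm: intro}
Suppose that $\phi$ is irreducibly quantified and that $((S,\phi),\nu)$ has a uniformly bounded spectral gap. For every shift-invariant closed $L^2$-form $\omega=(\omega_e)_{e\in E}$, there are unique real numbers $a_{ij}$ for which some sequence of local functions $f_n$ satisfies
\[
\omega_e=\lim_{n\to\infty}\nabla_e\Bigl(\sum_{x\in\Z^d}\tau_xf_n+\sum_{i=1}^{c_\phi}\sum_{j=1}^da_{ij}\sum_{x\in\Z^d}x_j\,\xi^{(i)}(\eta_x)\Bigr)
\]
in $L^2(r_e\,d\mu)$ for all $e\in E$.
\end{thmint}

This is the main theorem of \cite{BS21}, except that for $d=1$ the interaction is there assumed to be \emph{simple}, which forces $c_\phi=1$. We do not need this assumption.

\begin{example}
Let $S=\{0,\ldots,\kappa\}$ and $\phi(s,t)=(t,s)$. This is the multi-species exclusion process, with $c_\phi=\kappa$. For $\kappa\geq2$ it is treated in \cite{BS21} when $d>1$, and Theorem \ref{thm: intro} covers $d=1$ as well.
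\end{example}

The proofs for particular models, such as \cite{Var93,Qua92,KLO94,FUY96,VY97,KL99}, share a common plan. One integrates $\omega$ in a large box, restricts the potential to a smaller box, and averages over translations. The differential of the average is close to $\omega$ plus a boundary term. The spectral gap shows that the boundary term is bounded, and it remains to identify its weak limit. In \cite{BS21}, the limit is shown to be local by means of the Hewitt--Savage law and a count of the boxes touching two given edges. It is then decomposed by the main theorem of a separate article of Bannai, Kametani and Sasada \cite{BKS20}. The count is made on the nearest neighbor lattice, so a further argument transfers the result to general $E$.

We keep Varadhan's averaging, but we find the numbers $a_{ij}$ beforehand, so that no boundary term survives. The proof has three steps.
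\begin{enumerate}
\item A closed form assigns a change of potential $\omega_{x,y}$ to the exchange of the states at any two vertices. Carrying a state along the $j$-th axis produces an ergodic sum, which gives
\[
\omega_{0,n1_j}=n\bigl(h_j(\eta_0)-h_j(\eta_{n1_j})\bigr)+o(n),\qquad h_j(s)=E_\mu[\omega_{0,1_j}\mid\eta_0=s].
\]
\item Two states may interact either before or after being carried away. Comparing the two orders shows that $h_j$ is a conserved quantity, up to a constant. Its coordinates are the numbers $a_{ij}$.
\item After subtracting the corresponding form, we have $\norm{\omega_{x,y}}=o(\abs{x-y})$ in place of the usual bound $O(\abs{x-y})$. The boundary term is then $o(1)$ rather than $O(1)$, and the averages converge strongly to $\omega$.
\end{enumerate}
No result of \cite{BS21} or \cite{BKS20} is used, there is no weak limit to extract or identify, and all lattices with finite range are treated at once.

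The spectral gap enters only once, to bound the norm of a potential. Truncating the potential, we can replace it with an estimate in probability that holds for every interaction. This gives the following supplement.

\begin{thmint}[=Theorem \ref{thm: nogap}]\label{thm: intro2}
Theorem \ref{thm: intro} remains true without the assumption on the spectral gap.
\end{thmint}

Example \ref{ex: nogap} shows that this covers new interactions. We make no claim about the other uses of the spectral gap in the proof of a hydrodynamic limit.

Several of our ingredients are borrowed. The framework is that of \cite{BKS20,BS21}, and the map $\omega\mapsto(h_j)$ is an $L^2$ counterpart of the homomorphism to conserved quantities that appears there. Lemma \ref{lem: boundary} and Proposition \ref{prop: conv} are versions of Varadhan's boundary estimate and averaging, as presented in \cite{KL99,BS21}. Long exchanges are factored into short ones as in the usual moving particle lemma. The transformation in our ergodic sum is the shift of the environment seen from a tagged particle \cite{KV86}. That a cocycle of mean zero grows sublinearly is a basic principle of stochastic homogenization; see \cite{Bis11}. What appears to be new is the use of this principle to remove the boundary term, together with the truncation argument for Theorem \ref{thm: intro2}. Among other approaches, Savu \cite{Sav05} studied closed forms for Ginzburg--Landau fields through Hermite expansions, and Funaki, Gu and Wang \cite{FGW24} bypassed the decomposition for the exclusion process by quantitative homogenization. Erignoux \cite{Eri16} handled a non-uniform spectral gap for one model by cutting off large densities.

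In \S\ref{sec: setting} we give the definitions and state the main theorem. Steps (1) and (2), and the estimates for step (3), are in \S\ref{sec: key}. The proof of Theorem \ref{thm: intro} is completed in \S\ref{sec: proof}. The last section, \S\ref{sec: nogap}, is needed only for Theorem \ref{thm: intro2}.

\section{Closed Forms and the Main Theorem}\label{sec: setting}

In this section, we recall the setting of \cite{BS21} in the form that we will use.

\subsection{The Interacting System}

A \emph{locale} is a connected, locally finite, symmetric directed graph without loops or multiple edges. We fix $d\geq1$ and a \emph{Euclidean lattice with finite range}, meaning a locale $(\Z^d,E)$ whose edge set is stable under translations. We write $E_\La=E\cap(\La\times\La)$ and $\La_n=[-n,n]^d\cap\Z^d$, and we let $1_j$ be the $j$-th unit vector.

Let $S$ be a finite set with a base state $*$. A map $\phi\colon S\times S\to S\times S$ is an \emph{interaction} if
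\begin{equation}\label{eq: interaction}
\phi(s,t)=(s',t')\neq(s,t)\quad\Longrightarrow\quad\phi(t',s')=(t,s).
\end{equation}
A \emph{conserved quantity} is a function $\xi\colon S\to\R$ with $\xi(*)=0$ such that $\xi(s')+\xi(t')=\xi(s)+\xi(t)$ whenever $(s',t')=\phi(s,t)$. These functions form a linear space $\Consv$, whose dimension is denoted by $c_\phi$.

For distinct vertices $x,y$, let $T_{x\to y}$ be the map on configurations which replaces $(\eta_x,\eta_y)$ by $\phi(\eta_x,\eta_y)$. For an edge $e=(x,y)$, we call $\eta^e=T_e\eta\coloneqq T_{x\to y}\eta$ a \emph{transition} of $\eta$. Let $\sigma_{x,y}$ be the map exchanging $\eta_x$ and $\eta_y$, with $\sigma_{x,x}=\id$. For any map $T$ on configurations we put $\nabla_Tf=f\circ T-f$, and we write $\nabla_e$, $\nabla_{x\to y}$, $\nabla_{x,y}$ when $T$ is $T_e$, $T_{x\to y}$, $\sigma_{x,y}$. Translations act by $(\tau_z\eta)_x=\eta_{x-z}$ and $\tau_zf=f\circ\tau_{-z}$.

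\begin{definition}
The interaction is \emph{irreducibly quantified} if, on every finite locale, any two configurations with $\sum_x\xi(\eta_x)=\sum_x\xi(\eta'_x)$ for all $\xi\in\Consv$ are joined by a sequence of transitions.
\end{definition}

We fix a probability measure $\nu$ of full support on $S$, and we put $\mu=\nu^{\otimes\Z^d}$ and $K=1/\min_s\nu(s)$. The norm of $L^2(\mu)$ is written $\norm{\cdot}$. A weight $r_e$ is a positive local function, so $L^2(r_e\,d\mu)$ is $L^2(\mu)$ with an equivalent norm. Weights therefore play no further role.

For finite $\La\subset\Z^d$, let $C(S^\La)$ be the space of functions of $(\eta_x)_{x\in\La}$. The \emph{local functions} are the elements of these spaces. Let $\pi^\La$ be the conditional expectation onto $C(S^\La)$, which integrates out the coordinates outside $\La$. Then $\pi^\La\pi^{\La'}=\pi^{\La\cap\La'}$, and $\pi^{\La_n}f\to f$ for $f\in L^2(\mu)$. Permutations of the coordinates preserve $\mu$. If $T$ is \emph{supported in} a finite set $A$, meaning that it is the product of a map $S^A\to S^A$ and the identity outside $A$, then Fubini's theorem gives
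\begin{equation}\label{eq: basic}
\norm{f\circ T}\leq K^{\abs A/2}\norm f,\qquad \pi^\La(f\circ T)=(\pi^\La f)\circ T\quad(\La\supset A).
\end{equation}

\subsection{Closed and Exact Forms}

\begin{definition}
A family $\omega=(\omega_e)\in\prod_{e\in E}L^2(\mu)$ is a \emph{closed $L^2$-form} if every finite $\La$ carries a \emph{potential}, that is, a function $F\in C(S^\La)$ with
\[
\pi^\La\omega_e=\nabla_eF\qquad\text{for all }e\in E_\La.
\]
It is \emph{shift-invariant} if $\omega_{e+z}=\tau_z\omega_e$ for all $e$ and $z$. We let $\sC_\mu$ be the space of shift-invariant closed $L^2$-forms, with the topology of $L^2$-convergence of each component.
\end{definition}

For a local function $f$ and $\xi\in\Consv$, consider the formal sums
\[
\Gamma_f=\sum_{z\in\Z^d}\tau_zf,\qquad\frA^j_\xi=\sum_{x\in\Z^d}x_j\,\xi(\eta_x)\quad(j=1,\ldots,d).
\]
If $\Phi$ is one of them and $T$ has finite support, then $\nabla_T\Phi$, computed term by term, is a finite sum. We put $\partial\Phi=(\nabla_e\Phi)_{e\in E}$. This form is closed, since a potential on $\La$ is obtained by applying $\pi^\La$ to the sum of the terms that involve $\La$. It is also shift-invariant. For $\frA^j_\xi$ this follows from $\nabla_e\frA^j_\xi=(y_j-x_j)\nabla_e\,\xi(\eta_y)$, where $e=(x,y)$.

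The space $\sC_\mu$ is closed in $\prod_eL^2(\mu)$, because $\pi^\La$ is continuous and the families $(\nabla_eF)_{e\in E_\La}$ with $F\in C(S^\La)$ form a finite dimensional space. Hence $\sC_\mu$ contains the space of \emph{exact forms}
\[
\sE_\mu=\overline{\{\partial\Gamma_f\mid f\text{ local}\}}.
\]
We let $\cV$ be the span of the sums $\frA^j_\xi$.

\begin{remark}
These are the spaces of \cite{BS21}. Closedness is defined there by the vanishing of the integrals of $(\pi^\La\omega_e)_{e\in E_\La}$ along closed paths in $S^\La$, and on a finite graph this amounts to the existence of a potential. Exact forms are defined there using shift-invariant uniform functions. Such a function is a sum $\sum_Af_A$ of local functions, over nonempty sets $A$ of bounded diameter, with $f_{A+z}=\tau_zf_A$. It equals $\Gamma_f$, where $f$ is the sum of the $f_A$ over representatives of the finitely many translation classes. Conversely, $\Gamma_f$ is such a function once a suitable constant is subtracted from $f$.
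\end{remark}

\subsection{Statement of the Theorem}

\begin{definition}\label{def: SG}
The data $((S,\phi),\nu)$ has a \emph{uniformly bounded spectral gap} if there is $C_{SG}>0$ with the following property. For every finite set $\Sigma$ and every $F\in C(S^\Sigma)$, there is $H\in C(S^\Sigma)$, invariant under $T_{x\to y}$ for all distinct $x,y\in\Sigma$, such that
\[
\norm{F-H}^2\leq\frac1{C_{SG}\abs\Sigma}\sum_{x,y\in\Sigma,\ x\neq y}\norm{\nabla_{x\to y}F}^2.
\]
\end{definition}

\begin{theorem}\label{thm: main}
Suppose that $\phi$ is irreducibly quantified and that $((S,\phi),\nu)$ has a uniformly bounded spectral gap. Then
\[
\sC_\mu=\sE_\mu\oplus\partial\cV,
\]
and for any basis $(\xi^{(i)})$ of $\Consv$, the $c_\phi d$ forms $\partial\frA^j_{\xi^{(i)}}$ are a basis of $\partial\cV$.
\end{theorem}

By the definition of $\sE_\mu$, this contains Theorem \ref{thm: intro}.

\section{Key Lemmas}\label{sec: key}

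In this section, we define the periods of a closed form and prove the two estimates that control the boundary term. From now on $\phi$ is irreducibly quantified. The spectral gap is not used here.

\subsection{Integration along Moves}

A \emph{move} is a map on configurations which is supported in a finite set $A$ and preserves $\sum_{x\in A}\xi(\eta_x)$ for every $\xi\in\Consv$. The maps $T_{x\to y}$ and $\sigma_{x,y}$ are moves, and so is any composite of moves. A closed form determines the change of potential under every move.

\begin{lemma}\label{lem: moves}
To each $\omega\in\sC_\mu$ and each move $T$ one can assign $\omega_T\in L^2(\mu)$, linearly and continuously in $\omega$, so that the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $\omega_{T_e}=\omega_e$, $\ \omega_{\tau_z\circ T\circ\tau_{-z}}=\tau_z\omega_T$, and
\begin{equation}\label{eq: cocycle}
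\omega_{T'\circ T}=\omega_T+\omega_{T'}\circ T.
\end{equation}
\item For each finite $\Sigma$, there is $F\in C(S^\Sigma)$ such that $\nabla_TF=\pi^\Sigma\omega_T$ for all moves $T$ supported in $\Sigma$.
\item If $\Phi$ is $\Gamma_f$ or $\frA^j_\xi$, then $(\partial\Phi)_T=\nabla_T\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a finite connected set $A$ supporting $T$. Since $\phi$ is irreducibly quantified, each $a\in S^A$ is joined to $Ta$ by a path $a=a_0,a_1,\ldots,a_\ell=Ta$, where $a_i=T_{e_i}a_{i-1}$ and $e_i\in E_A$. Writing $\zeta$ for the configuration outside $A$, we put
\[
\omega_T(a,\zeta)=\sum_{i=1}^\ell\omega_{e_i}(a_{i-1},\zeta).
\]
By \eqref{eq: basic}, this is an element of $L^2(\mu)$ which depends linearly and continuously on $\omega$. Let $\La\supset A$ be finite and let $F^\La$ be a potential on $\La$. After integrating out the coordinates outside $\La$, the sum telescopes, and
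\begin{equation}\label{eq: telescope}
\pi^\La\omega_T=\nabla_TF^\La.
\end{equation}
Hence $\omega_T=\lim_n\nabla_TF^{\La_n}$, which does not depend on $A$ or on the paths. This formula gives $\omega_{T_e}=\omega_e$ and \eqref{eq: cocycle}, and translating the paths gives the rest of (a). For (b), take a finite connected set $A\supset\Sigma$ and put $F=\pi^\Sigma F^A$, then apply $\pi^\Sigma$ to \eqref{eq: telescope} with $\La=A$. In case (c), the defining sum itself telescopes.
\end{proof}

We write $\omega_{x,y}$ and $\omega_{x\to y}$ for $\omega_T$ when $T$ is $\sigma_{x,y}$ and $T_{x\to y}$.

\subsection{Periods and Sublinear Growth}

\begin{definition}
For $\omega\in\sC_\mu$ and $j=1,\ldots,d$, let
\[
h_j(s)=E_\mu[\omega_{0,1_j}\mid\eta_0=s]\qquad(s\in S).
\]
We call $\per_j(\omega)=h_j-h_j(*)$ the \emph{$j$-th period} of $\omega$.
\end{definition}

The period is the rate at which the potential changes when a state is carried in the $j$-th direction. In what follows, $o(n)$ refers to the norm of $L^2(\mu)$.

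\begin{proposition}\label{prop: ergodic}
For $\omega\in\sC_\mu$ and $z=1_j$, we have
\begin{equation}\label{eq: growth}
\omega_{0,nz}=n\bigl(h_j(\eta_0)-h_j(\eta_{nz})\bigr)+o(n)\qquad(n\to\infty).
\end{equation}
\end{proposition}

\begin{proof}
Let $U=\tau_{-z}\circ\sigma_{0,z}$. Then $(U\eta)_x=\eta_{\theta(x)}$, where $\theta(0)=0$, $\theta(-z)=z$, and $\theta(x)=x+z$ otherwise. Thus $U$ preserves $\mu$, and $\theta^k(x)\to\infty$ for all $x\neq0$. The mean ergodic theorem for $U$ reads
\begin{equation}\label{eq: MET}
\frac1n\sum_{k=0}^{n-1}g\circ U^k\longrightarrow\pi^{\{0\}}g\qquad(g\in L^2(\mu)).
\end{equation}
Indeed, by density we may assume that $g$ is local, and since $\pi^{\{0\}}g$ is $U$-invariant we may assume that it is zero. For large $k$, the functions $g$ and $g\circ U^k$ share at most the coordinate $\eta_0$, so they are orthogonal. The average then has norm $O(n^{-1/2})$.

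Now let $W_0=\id$ and $W_{k+1}=\sigma_{kz,(k+1)z}\circ W_k$. The move $W_n$ changes the states $(s_0,\ldots,s_n)$ at $0,z,\ldots,nz$ into $(s_1,\ldots,s_n,s_0)$. By induction we have $\tau_{-kz}\circ W_k=U^k$. Hence Lemma \ref{lem: moves} (a) and \eqref{eq: MET} give
\[
\omega_{W_n}=\sum_{k=0}^{n-1}\omega_{kz,(k+1)z}\circ W_k=\sum_{k=0}^{n-1}\omega_{0,z}\circ U^k=n\,h_j(\eta_0)+o(n).
\]
Finally, $W_n=W_{n-1}\circ\sigma_{0,nz}$. Thus $\omega_{0,nz}=\omega_{W_n}-\omega_{W_{n-1}}\circ\sigma_{0,nz}$, and \eqref{eq: growth} follows.
\end{proof}

\begin{proposition}\label{prop: periods}
Each $\per_j$ is a continuous linear map $\sC_\mu\to\Consv$. It vanishes on $\sE_\mu$, and $\per_j(\partial\frA^k_\xi)=\delta_{jk}\,\xi$.
\end{proposition}

\begin{proof}
Linearity and continuity follow from Lemma \ref{lem: moves}. Fix an edge $e=(x,y)$. For large $n$, the edge $e'=(x',y')=e+n1_j$ is disjoint from $e$. Let $P=\sigma_{x,x'}\circ\sigma_{y,y'}$. By \eqref{eq: cocycle} and \eqref{eq: growth},
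\[
\omega_P=n\bigl(h_j(\eta_x)+h_j(\eta_y)-h_j(\eta_{x'})-h_j(\eta_{y'})\bigr)+o(n).
\]
On the other hand, $P\circ T_e=T_{e'}\circ P$, so \eqref{eq: cocycle} gives $\nabla_e\omega_P=\omega_{e'}\circ P-\omega_e$, whose norm is at most $2\norm{\omega_e}$. Dividing by $n$ and using \eqref{eq: basic}, we obtain
\[
\nabla_e\bigl(h_j(\eta_x)+h_j(\eta_y)\bigr)=0.
\]
As $\nu$ has full support, this says that $\per_j(\omega)$ is a conserved quantity.

For local $f$, the function $\nabla_{0,n1_j}\Gamma_f$ is bounded uniformly in $n$, since only boundedly many translates of $f$ involve $0$ or $n1_j$. By \eqref{eq: growth}, the function $h_j$ attached to $\partial\Gamma_f$ is therefore constant. By continuity, $\per_j$ vanishes on $\sE_\mu$. The last formula follows from $\nabla_{0,1_j}\frA^k_\xi=\delta_{jk}(\xi(\eta_0)-\xi(\eta_{1_j}))$.
\end{proof}

\begin{lemma}[Sublinear Growth]\label{lem: sublinear}
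If all periods of $\omega\in\sC_\mu$ vanish, then
\[
\delta_n\coloneqq\max_{x,y\in\La_{2n},\ x\neq y}\max\bigl\{\norm{\omega_{x,y}},\norm{\omega_{x\to y}}\bigr\}=o(n).
\]
\end{lemma}

\begin{proof}
Put $\rho(z)=\norm{\omega_{0,z}}$, so that $\norm{\omega_{x,y}}=\rho(y-x)=\rho(x-y)$. By \eqref{eq: growth}, we have $\rho(n1_j)=o(\abs n)$. If $0,z,z+w$ are distinct, then $\sigma_{0,z+w}=\sigma_{0,z}\circ\sigma_{z,z+w}\circ\sigma_{0,z}$, and \eqref{eq: cocycle} gives $\rho(z+w)\leq2\rho(z)+\rho(w)$. This inequality is trivial in the remaining cases. Hence $\rho(z)\leq2\sum_j\rho(z_j1_j)=o(\abs z)$.

Next, fix an edge $(0,v)\in E$. We have $T_{x\to y}=\sigma_{x+v,y}\circ T_{x\to x+v}\circ\sigma_{x+v,y}$, so \eqref{eq: cocycle} and \eqref{eq: basic} give
\[
\norm{\omega_{x\to y}}\leq(1+K)\rho(y-x-v)+\norm{\omega_{0\to v}}.\qedhere
\]
\end{proof}

\subsection{The Boundary Estimate}

The next lemma bounds the dependence of $\pi^\La F$ on a single coordinate.

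\begin{lemma}\label{lem: boundary}
Let $x\in\La\subsetneq\Sigma$, with $\Sigma$ finite. For any $F\in C(S^\Sigma)$,
\[
\norm{\pi^\La F-\pi^{\La\setminus\{x\}}F}\leq\frac{\norm F}{\abs{\Sigma\setminus\La}^{1/2}}+\max_{y\in\Sigma\setminus\La}\norm{\nabla_{x,y}F}.
\]
\end{lemma}

\begin{proof}
Let $A=\La\setminus\{x\}$. The operators $Q_y=\pi^{A\cup\{y\}}-\pi^A$, for $y\notin A$, are orthogonal projections with $Q_yQ_{y'}=0$ for $y\neq y'$. By Bessel's inequality, some $y\in\Sigma\setminus\La$ satisfies $\norm{Q_yF}^2\leq\norm F^2/\abs{\Sigma\setminus\La}$. Since $Q_x(F\circ\sigma_{x,y})=(Q_yF)\circ\sigma_{x,y}$, we get $\norm{Q_xF}\leq\norm{Q_yF}+\norm{\nabla_{x,y}F}$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec: proof}

In this section, we show that a form without periods is exact, and we deduce Theorem \ref{thm: main}.

\subsection{Convergence of the Averages}

\begin{proposition}\label{prop: conv}
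Let $\omega\in\sC_\mu$, and suppose that the functions $F_n\in C(S^{\La_{2n}})$ satisfy
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\max_{e\in E_{\La_n}}\norm{\nabla_eF_n-\pi^{\La_{2n}}\omega_e}\to0$,
\item $\max_{x,y\in\La_{2n}}\norm{\nabla_{x,y}F_n}=o(n)$,
\item $\norm{F_n}=o(n^{1+d/2})$.
\end{enumerate}
Then $\partial\Gamma_{f_n}\to\omega$ for $f_n=\abs{\La_n}^{-1}\pi^{\La_n}F_n$. In particular, $\omega\in\sE_\mu$.
\end{proposition}

\begin{proof}
Put $u_n=\pi^{\La_n}F_n$ and fix $e\in E$. We have
\begin{equation}\label{eq: sum}
\nabla_e\Gamma_{f_n}=\frac1{\abs{\La_n}}\sum_{z\in\Z^d}\tau_z\nabla_{e-z}u_n.
\end{equation}
If neither end of $e-z$ lies in $\La_n$, then the term indexed by $z$ is zero. If both ends do, then by \eqref{eq: basic}, (a) and shift-invariance, it equals $\pi^{\La_n+z}\omega_e+o(1)$, uniformly in $z$. If exactly one end $x$ does, then $\pi^{\La_n\setminus\{x\}}F_n$ depends on neither end. Since $\abs{\La_{2n}\setminus\La_n}\geq n^d$, Lemma \ref{lem: boundary} with (b) and (c) gives
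\[
\norm{\nabla_{e-z}u_n}\leq(1+K)\norm{u_n-\pi^{\La_n\setminus\{x\}}F_n}=o(n),
\]
again uniformly in $z$.

Now take any $k$ with $e\in E_{\La_k}$. The terms of \eqref{eq: sum} with $z\notin\La_{n+k}$ vanish. There are $O(n^{d-1})$ terms with $z\in\La_{n+k}\setminus\La_{n-k}$, each of norm $o(n)$, so their contribution to \eqref{eq: sum} tends to zero. For $z\in\La_{n-k}$ we have $\La_k\subset\La_n+z$, hence $\norm{\pi^{\La_n+z}\omega_e-\omega_e}\leq\norm{\pi^{\La_k}\omega_e-\omega_e}$. As $\abs{\La_{n-k}}/\abs{\La_n}\to1$, we conclude that
\[
\limsup_{n\to\infty}\norm{\nabla_e\Gamma_{f_n}-\omega_e}\leq\norm{\pi^{\La_k}\omega_e-\omega_e}.
\]
The right hand side tends to zero as $k\to\infty$.
\end{proof}

\subsection{The Decomposition}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $\per=(\per_1,\ldots,\per_d)\colon\sC_\mu\to\Consv^d$. By Proposition \ref{prop: periods}, this map vanishes on $\sE_\mu$ and sends the forms $\partial\frA^j_{\xi^{(i)}}$ to a basis of $\Consv^d$. So these forms are a basis of $\partial\cV$, and $\sC_\mu=\ker(\per)\oplus\partial\cV$. It remains to show that $\ker(\per)\subset\sE_\mu$.

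Let $\omega\in\ker(\per)$, and let $F^0_n$ be the function given by Lemma \ref{lem: moves} (b) for $\Sigma=\La_{2n}$. By Lemma \ref{lem: sublinear},
\begin{equation}\label{eq: small}
\norm{\nabla_{x,y}F^0_n},\ \norm{\nabla_{x\to y}F^0_n}\leq\delta_n=o(n)\qquad(x,y\in\La_{2n},\ x\neq y).
\end{equation}
Take $H_n$ for $F_n^0$ as in Definition \ref{def: SG}, and put $F_n=F^0_n-H_n$. The function $H_n$ is invariant under all $T_{x\to y}$ in $\La_{2n}$. It is then invariant under all exchanges in $\La_{2n}$, as we see by applying the irreducibly quantified condition to the complete graph on $\La_{2n}$. Thus $F_n$ satisfies (a) and (b) of Proposition \ref{prop: conv}. It also satisfies (c), because
\[
\norm{F_n}^2\leq C_{SG}^{-1}\abs{\La_{2n}}\,\delta_n^2=o(n^{d+2}).
\]
Hence $\omega\in\sE_\mu$.
\end{proof}

The proof also computes the coefficients in Theorem \ref{thm: intro}: we have $\sum_ia_{ij}\xi^{(i)}=\per_j(\omega)$.

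\section{Removal of the Spectral Gap Assumption}\label{sec: nogap}

In this section, we prove the following strengthening of the main theorem.

\begin{theorem}\label{thm: nogap}
The conclusion of Theorem \ref{thm: main} holds for every irreducibly quantified interaction and every $\nu$ of full support.
\end{theorem}

We will replace Definition \ref{def: SG} by an estimate in probability.

\begin{lemma}\label{lem: weak}
For each $R\geq1$ there are constants $M_R$ and $N_R$, depending only on $R$ and $((S,\phi),\nu)$, with the following property. Let $\abs\Sigma=N\geq N_R$, and let $F\in C(S^\Sigma)$ satisfy $\norm{\nabla_{x,y}F}\leq\delta$ and $\norm{\nabla_{x\to y}F}\leq\delta$ for all distinct $x,y\in\Sigma$. Then there is $H\in C(S^\Sigma)$, invariant under all $\sigma_{x,y}$ and $T_{x\to y}$ in $\Sigma$, such that
\[
\mu\bigl(\abs{F-H}>M_R\sqrt N\,\delta\bigr)\leq2R^{-2}.
\]
\end{lemma}

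The first step below is a weak form of the spectral gap for random transpositions \cite{DS81}, obtained by a martingale decomposition in the manner of \cite{LY93}. The other two steps follow the usual path argument for a Poincar\'e inequality on a ball of a lattice.

\begin{proof}
We label the vertices of $\Sigma$ by $1,\ldots,N$. The symbol $C_R$ stands for constants depending only on $R$ and $((S,\phi),\nu)$.

\emph{Step 1: symmetrization.} Let $\Pi_k$ be the average over permutations of the first $k$ coordinates. These are decreasing orthogonal projections, and $\Pi_1=\id$. Decomposing the symmetric group into cosets, we find
\[
\Pi_kF-\Pi_{k-1}F=\frac1k\sum_{i<k}\Pi_{k-1}\nabla_{i,k}F.
\]
These differences are mutually orthogonal and have norm at most $\delta$. So $G=\Pi_NF$ satisfies $\norm{F-G}\leq\sqrt N\delta$. Moreover $\norm{\nabla_{1\to2}G}\leq\delta$, since $\nabla_{1\to2}G$ is an average of functions $\nabla_{x\to y}F$ composed with permutations.

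\emph{Step 2: variation of $G$.} Let $\mathbf m(\eta)\in\Z^S$ count the vertices of $\Sigma$ in each state. We write $G=g(\mathbf m)$ and $p(m)=\mu(\mathbf m=m)$. With $\abs\cdot$ the Euclidean norm, put
\[
B_R=\Bigl\{m\in\Z^S\Bigm|\sum_sm_s=N,\ \abs{m-N\nu}\leq R\sqrt N\Bigr\}.
\]
Chebyshev's inequality gives $\mu(\mathbf m\notin B_R)\leq R^{-2}$. Let $D\subset\Z^S$ be the set of vectors $1_{s'}+1_{t'}-1_s-1_t$ with $(s',t')=\phi(s,t)$, where $1_s$ denotes a unit vector. These have norm at most $3$, and $D=-D$ by \eqref{eq: interaction}. Let $L$ be the group generated by $D$, and let $V_R=\{v\in L\mid\abs v\leq R\sqrt N\}$. Expanding in a basis of $L$, we find $c\geq1$ such that every $v\in L$ is a sum of at most $c\abs v$ elements of $D$.

Let $R'=10cR$. If $N_R$ is large enough, then every $m\in B_{R'}$ has $m_s\geq N\nu(s)/2+2$ for all $s$. Conditionally on $\mathbf m=m$, each value of $(\eta_1,\eta_2)$ then has probability at least $1/(4K^2)$. So the bound on $\nabla_{1\to2}G$ implies
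\begin{equation}\label{eq: step}
\sum_{m\in B_{R'}}p(m)\bigl(g(m+w)-g(m)\bigr)^2\leq4K^2\delta^2\qquad(w\in D).
\end{equation}
Since $m_s=N\nu(s)+O(R'\sqrt N)$, the multinomial formula also gives
\begin{equation}\label{eq: ratio}
p(m)\leq(1+C_RN^{-1/2})\,p(m+w)\qquad(m\in B_{R'},\ w\in D).
\end{equation}
Write a given $v\in V_{3R}$ as $w_1+\cdots+w_\ell$, with $w_i\in D$ and $\ell\leq3cR\sqrt N$. For $m\in B_R$, the points $m^i=m+w_1+\cdots+w_i$ stay in $B_{R'}$, and $p(m)\leq C_R\,p(m^i)$ by \eqref{eq: ratio}. Applying \eqref{eq: step} to each of the $\ell$ steps and using the triangle inequality, we obtain
\begin{equation}\label{eq: shift}
\norm{g(\cdot+v)-g}_{L^2(B_R,p)}\leq C_R\sqrt N\delta\qquad(v\in V_{3R}).
\end{equation}

\emph{Step 3: choice of $H$.} Let $\bar g(m)$ be the arithmetic mean of $g$ over $(m+L)\cap B_{2R}$, or zero if this set is empty. Then $H=\bar g(\mathbf m)$ has the required invariance. For $m\in B_R$, the set in question contains $m+V_R$ and is contained in $m+V_{3R}$. Hence
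\[
\abs{\bar g(m)-g(m)}\leq\frac1{\abs{V_R}}\sum_{v\in V_{3R}}\abs{g(m+v)-g(m)}.
\]
A maximal subset of $V_{3R}$ with mutual distances greater than $R\sqrt N$ has at most $7^{\abs S}$ points, by comparing volumes. The translates of $V_R$ by these points cover $V_{3R}$, so $\abs{V_{3R}}\leq7^{\abs S}\abs{V_R}$. Now \eqref{eq: shift} and Step 1 give
\[
\norm{(F-H)\mathbf 1_{\{\mathbf m\in B_R\}}}\leq C_R\sqrt N\delta.
\]
The lemma follows from Chebyshev's inequality, with $M_R=RC_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nogap}]
We only have to construct the functions $F_n$ of Proposition \ref{prop: conv} for $\omega\in\ker(\per)$. Let $F^0_n$ and $\delta_n$ be as in \eqref{eq: small}. Choose $R_n\to\infty$ so slowly that $\abs{\La_{2n}}\geq N_{R_n}$ for large $n$ and $M_{R_n}\delta_n=o(n)$. Then
\[
t_n\coloneqq M_{R_n}\abs{\La_{2n}}^{1/2}\delta_n=o(n^{1+d/2}).
\]
Lemma \ref{lem: weak} provides invariant functions $H_n$ such that the events $A_n=\{\abs{F^0_n-H_n}>t_n\}$ satisfy $\mu(A_n)\to0$. We put
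\[
F_n=\max\bigl\{-t_n,\min\{t_n,F^0_n-H_n\}\bigr\}.
\]
Condition (c) is clear. If $T$ is $\sigma_{x,y}$ or $T_{x\to y}$ with $x,y\in\La_{2n}$, then $\nabla_TF_n$ lies pointwise between $0$ and $\nabla_TF^0_n$. This gives (b). For $e\in E_{\La_n}$, it also gives
\[
\abs{\nabla_eF_n-\pi^{\La_{2n}}\omega_e}\leq\abs{\pi^{\La_{2n}}\omega_e}\,\mathbf 1_{A_n\cup T_e^{-1}A_n}.
\]
By \eqref{eq: basic}, the event on the right has measure at most $(1+K^2)\mu(A_n)$. The functions $(\pi^\La\omega_e)^2\leq\pi^\La(\omega_e^2)$ are uniformly integrable over all $\La$ and $e$, since the $\omega_e$ have only finitely many distinct laws. This proves (a).
\end{proof}

We close with an interaction to which Theorem \ref{thm: nogap} applies and Theorem \ref{thm: main} does not.

\begin{example}\label{ex: nogap}
Let $S=\{0,1,2,3,4\}$ with $*=0$. Put $\phi(1,2)=(3,4)$, $\phi(4,3)=(2,1)$, and $\phi(s,t)=(t,s)$ otherwise. Then \eqref{eq: interaction} holds, and every exchange across an edge $e$ is a transition along $e$ or its opposite. The conserved quantities are the functions with $\xi(0)=0$ and $\xi(1)+\xi(2)=\xi(3)+\xi(4)$. If two configurations have the same conserved quantities, then their numbers of states $1,2,3,4$ differ by an integer multiple of $(1,1,-1,-1)$. Hence $\phi$ is irreducibly quantified.

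Let $A\subset S^\Sigma$ consist of the configurations with one $1$, one $2$ and zeros elsewhere, and define $A'$ likewise with $3$ and $4$. The ratio $\mu(A')/\mu(A)$ does not depend on $\Sigma$. Take $F=\mathbf 1_A$. An invariant function $H$ is constant on $A\cup A'$, so $\norm{F-H}^2\geq c\,\mu(A)$ with $c>0$ independent of $\Sigma$. But $\sum_{x\neq y}\norm{\nabla_{x\to y}F}^2=\mu(A)+\mu(A')$. Therefore the inequality of Definition \ref{def: SG} fails for large $\Sigma$, whatever $\nu$ is.
\end{example}

\end{document}
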